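# Community Enforcement among Substitutable Partners: A Folk Theorem with Logarithmic Patience

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two populations of $N$ anonymous players are randomly matched to play a finite game with discount factor $\delta$. Players observe only their own matches and a public coin. I show that every feasible payoff that dominates a strict Nash equilibrium is approximated by a pure sequential equilibrium whenever $(1-\delta)\log N$ is small. The same holds for the merchant–agent trust game, which has no strict equilibrium. When $(1-\delta)\log N$ is large, only averages of static equilibrium payoffs survive. The largest community that can cooperate without communication is therefore exponential in $1/(1-\delta)$, whereas bilateral enforcement supports at most linear size. This extends Ellison's logarithmic bound from the prisoner's dilemma to games in which punishing is itself costly.

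## 1 Introduction

When many people can supply the same favor, no single relationship is worth much. Çelebi (2023) shows that this caps the number of partners with whom a player can cooperate under bilateral enforcement. Larger groups need community enforcement, which he models, following Greif (1994), as a costly investment in sharing information. This paper asks how large a group can cooperate if it makes no such investment. I study the extreme case of substitutability, in which partners are interchangeable, anonymous, and redrawn every period.

To see the difficulty, suppose that Miriam, a merchant, is cheated by her agent Yusuf. The only way to reach Yusuf is to start a chain reaction: Miriam refuses to hire her next agent, that agent cheats his next merchant, and so on. But if Miriam thinks that most agents are still honest, she would rather hire. In the prisoner's dilemma a punisher earns a short-run gain, and the arguments of Kandori (1992) and Ellison (1994) rest on this fact. In general she does not. She punishes only if she believes that cooperation has already collapsed, and she must keep believing it while she meets one honest partner after another.

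**A Folk Theorem for Large Communities.** Theorem 1 shows that this difficulty does not change the order of patience required. In any finite game with a strict Nash equilibrium, every feasible payoff that dominates it can be approximated in sequential equilibrium once the horizon $1/(1-\delta)$ exceeds a constant multiple of $\log N$. The theorem also covers a class of weak equilibria, including the one in Miriam's game.

**The Cooperation Bound of a Community.** Theorem 2, the easier half, shows that a horizon of order $\log N$ is necessary. The largest cooperating community thus has size $\exp(\Theta(1/(1-\delta)))$. Under bilateral enforcement its size is $O(1/(1-\delta))$ (Proposition 1).

**Beliefs.** The main step is Proposition 2. After order $\log N$ periods, a player who is called on to punish believes that almost everyone is already punishing, however many cooperative partners she has met. I do not compute her posterior. I stop the contagion at about the last moment from which ordinary growth would still reach most of the population, and then bound the effect of her remaining observations by a correlation inequality.

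**Related Literature.** Kandori (1992) introduces contagious punishments. Ellison (1994) shows that they sustain cooperation in the prisoner's dilemma with a horizon of order $\log N$, by an argument that needs a dominant action. I borrow his use of public randomization to soften punishments so that players are willing to carry them out.

The closest paper is Deb and González-Díaz (2019). They treat games with a strict equilibrium and a profile at which only one side wants to deviate. From them I take an opening phase with one-sided play, and trembles that make a victim date the first deviation to the beginning. They choose the discount factor after $N$, and their opening phase gives a lone deviator time to reach the other population by himself, which takes at least $N$ periods. Deb, Sugaya and Wolitzky (2020) prove the full folk theorem for fixed $N$ as $\delta\to1$, with minmax threats and asymmetric payoffs. Neither paper uses public randomization, and neither obtains a logarithmic horizon. Sugaya and Wolitzky (2021) obtain that horizon in a prisoner's dilemma with bad types, using observable identities and cheap talk.

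To my knowledge, Theorem 1 is the first result for general games without communication that attains the optimal order of patience. The logarithmic speed of rumors is classical (Frieze and Grimmett, 1985). The problem here is to make spreading the rumor optimal after every history.

## 2 Model

There are two populations of $N$ players, with roles $r\in\{1,2\}$. The stage game has finite action sets $S_r$ and payoffs $u_r:S_1\times S_2\to[0,1]$. In each period:

1. The populations are paired by a uniformly random perfect matching, independent of the past.
2. Each pair plays the stage game. A player observes her partner's action, but not his identity or any other match.
3. A public signal is drawn. Signals are i.i.d. and independent of play. Their distribution has finite support and is chosen as part of the equilibrium construction.

Players maximize discounted average payoffs. A sequential equilibrium is a sequentially rational assessment whose strategies and beliefs are pointwise limits of completely mixed strategies and the beliefs they induce. Let $\mathcal N$ be the convex hull of the stage game's Nash equilibrium payoffs. Distances are in the maximum norm.

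## 3 Community Enforcement and Population Size

### 3.1 The Folk Theorem

Fix a pure Nash equilibrium $p$ of the stage game.

**Definition 1.** A pure profile $c$ is *admissible* if, for each $r$ with $c_r\ne p_r$,
$$u_r(p)>u_r(c_r,p_{-r})\quad\text{or}\quad u_r(p_r,c_{-r})>u_r(c).$$
Let $\mathcal V(p)$ be the set of convex combinations $v$ of payoffs of admissible profiles such that $v_r>u_r(p)$ for both $r$.

If $p$ is strict, every profile is admissible, and $\mathcal V(p)$ contains all feasible payoffs that strictly dominate $u(p)$.

**Theorem 1.** *For every $v\in\mathcal V(p)$ and $\varepsilon>0$ there are $\eta>0$ and $N_0$ with the following property. If $N\ge N_0$ and $(1-\delta)\log N\le\eta$, there is a pure sequential equilibrium in which every player in role $r$ has a payoff within $\varepsilon$ of $v_r$.*

**Example 1 (Merchants and agents).** A merchant decides whether to hire, and an agent whether to be honest if hired. Both prefer honest trade to no trade. A hired agent gains by cheating, which leaves the merchant worse off than no trade. The equilibrium $p=(\text{not hire},\text{cheat})$ is weak, but both profiles with hiring are admissible. Since $u(p)$ is the minmax point, Theorem 1 yields every feasible and strictly individually rational payoff pair.

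### 3.2 The Cooperation Bound

**Theorem 2.** *For every $\varepsilon>0$ there is $\bar\eta$ such that, if $(1-\delta)\log N\ge\bar\eta$, the pair of population-average payoffs in every Nash equilibrium is within $\varepsilon$ of $\mathcal N$.*

Together the theorems give a counterpart for communities of Çelebi's bound on bilateral relationships.

**Corollary 1.** *Let $v\in\mathcal V(p)$ be at distance more than $2\varepsilon$ from $\mathcal N$. Let $N^*(\delta)$ be the largest $N$ at which a sequential equilibrium attains $v$ within $\varepsilon$. Then $\log N^*(\delta)=\Theta(1/(1-\delta))$ as $\delta\to1$.*

### 3.3 Comparison with the Bilateral Benchmark

Suppose instead that identities are observed. Following Çelebi (2023), call a strategy *bilateral* if play against each partner depends only on past meetings with that partner, and on public signals.

**Proposition 1.** *For every $\varepsilon>0$, if $(1-\delta)N$ is large enough, population-average payoffs in every Nash equilibrium in bilateral strategies are within $\varepsilon$ of $\mathcal N$.*

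## 4 The Equilibrium

### 4.1 Episodes

Since $v_{-r}>u_{-r}(p)$ and $p$ is an equilibrium, some admissible profile has $c_r\neq p_r$. By Definition 1, each role's payoff then depends on its own action. Fix actions $q_r,d_r\in S_r$ and $e_{-r}\in S_{-r}$ with
$$u_r(d_r,e_{-r})>u_r(q_r,e_{-r}).$$

Play is divided into *episodes*, with dates $t=1,2,\dots$ counted from the start of the episode. Each date has a *calm profile* $c^t$ and an *alert profile* $p^t$. There are two kinds of date.

- On a *signal date of role $r$*, $c^t=(q_r,e_{-r})$ and $p^t=(d_r,e_{-r})$. Role $r$ is the sender and role $-r$ the receiver.
- On a *trade date*, $c^t$ is admissible and $p^t=p$.

Role $r$ *speaks* at $t$ if $c^t_r\neq p^t_r$.

The construction uses constants $\zeta,R,t_0$ and an even number $L$ of order $\log N$. Dates $1,\dots,L$ are signal dates of roles 1 and 2 in alternation. After that, a cycle of $R$ dates repeats. It consists of a signal date of role 1, a signal date of role 2, and $R-2$ trade dates whose calm payoffs average close to $v$.

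The public signal ends the episode after date $t$ with probability $\rho_t$. This is $1/L$ on signal dates and $1/(RL)$ on trade dates, except that $\rho_{t_0}=1-\zeta$.

### 4.2 Strategies

An action of role $r$ at date $t$ is a *violation* if it lies outside $\{c^t_r,p^t_r\}$. It is a *warning* if it differs from $c^t_r$, except that a receiver's action on a signal date is never a warning.

Each player is *calm* or *alert*, and everyone begins calm.

- If a match contains a warning, both of its members are alert for the rest of the episode.
- A player begins a new episode alert if her match in the last period of the previous episode contained a violation. Otherwise she begins calm.

The **rule** is to play $c^t_r$ when calm and $p^t_r$ when alert.

A *source* is a player who is alert at the start of date 2. A player takes a *rogue action* if, at a date $t\ge2$, she gives a warning while calm, or she is a source and plays $q_r$ on her own signal date. She is then a *rogue* until the episode ends.

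In equilibrium, players who are not rogues follow the rule. A rogue plays a best response until the episode ends. Following the rule never produces a violation or a rogue.

### 4.3 Beliefs and Incentives

Beliefs are the limit, as $x\to0$, of those generated by the following trembles. A player who is not a rogue takes each rogue action with probability $e^{-1/x}$. Every other unprescribed action has probability $x$.

**Proposition 2.** *Fix $R$, $K$ and $\theta\in(0,1)$. There are constants $J,\Lambda_0,C$, independent of $t_0$, $L$ and $N$, such that the following holds for large $N$. After every private history at which a player is alert and not a rogue, she assigns probability at most $CN^{-1/4}$*

*(a) to fewer than $K$ players being alert, if the date is at least $J$;*

*(b) to more than a fraction $\theta$ of the other population being calm, if the date is at least $\Lambda_0\log N$.*

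Part (b) makes punishment optimal on trade dates. On signal dates, an alert sender gains from $d_r$ whatever her partner's status, but she also speeds up the collapse. By part (a), her effect on its speed is small after the first few dates. During those first dates it is diluted by the likely restart at $t_0$. A receiver obeys because, if the episode ends at that moment, her violation spoils the next one. This threat keeps its force however many violations she has already seen.

## 5 Conclusion

Substitutability weakens bilateral enforcement, but it does not force a group to invest in communication or courts. For the payoffs in $\mathcal V(p)$, the information carried by ordinary play supports communities of exponential size, and no equilibrium improves on that order.

The proof uses a public signal, a pure Nash threat, and the assumption that everyone is matched in every period. I do not know whether a logarithmic horizon suffices without public randomization, or for payoffs between the minmax and Nash levels.

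## Appendix A. Preliminary Results

Fix a player $i$. I take her role to be 1, since no argument depends on which role sends first. Throughout, $N$ is large. Constants $C$ may change from line to line. They may depend on $R,K,\theta$, but not on $t_0$, $L$ or $N$.

### A.1 Explanations

An *explanation* of a private history $h$ of $i$ is a complete history, consistent with $h$, in which no other player ever takes a rogue action. Its *cost* is the number of departures from the rule by other players. It is *minimal* if no explanation of $h$ costs less.

**Lemma 1.** *Player $i$'s belief at $h$ is uniform on the minimal explanations of $h$. If she is calm, everyone is calm in each of them. If she is alert and not a rogue at a date $t\geq2$, each of them has a source in both roles.*

*Proof.* First, an explanation exists. In each episode, let $i$'s partners take the actions she observed, and let the sender in one other match warn at date 1. All other actions follow the rule. Then role 2 has between one and three sources. From date 2 on, match $i$ with a source when she saw a warning, and with a non-source otherwise. Her partners take no rogue actions.

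Under the trembles, all complete histories consistent with $h$ share a common probability factor from matchings, signals and $i$'s own actions. Apart from this factor, an explanation has probability $(1+o(1))x^{\text{cost}}$, and any other history has probability at most $e^{-1/x}$. This proves the first claim.

Suppose that $i$ is calm and someone else is alert. Then another match contained either a violation in the last period of the previous episode or a calm player's warning at date 1. Replace all such violations by the rule. In the current episode, let all others play their calm actions, apart from the receiver violations that $i$ saw. This is a cheaper explanation, which proves the second claim.

Finally, if there were no source, the first warning would be a rogue action. Since players become alert in pairs, there is a source in each role. ∎

### A.2 Growth of the Contagion

At the start of date $t$, let $X_t$ be the number of alert players in role 1 other than $i$, and let $Y_t$ be the number in role 2. Put
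$$m=N-1,\qquad k_t=X_t+Y_t+1,\qquad f_{1,t}=1-\frac{X_t}{m},\qquad f_{2,t}=1-\frac{Y_t-1}{m}.$$
Thus $mf_{r,t}$ counts the calm players in role $r$ other than $i$.

A *contagion process* starts at a date $s$ with $Y_s\ge1$ and ignores the ends of episodes. At each date, $i$'s partner and action are chosen in some way that may depend on the past. A calm partner becomes alert exactly when $i$ warns him. The remaining players are matched uniformly and follow the rule.

The process is *free* if $i$'s partner is always drawn uniformly. It is *mobile* if it is free, or $k_s\ge3$, or $i$ warns a uniformly drawn partner on each of her signal dates.

Lemmas 2 and 3 hold for any calendar in which every $R\ge2$ consecutive dates include a signal date of each role.

Let $P_t$ be the $2\times2$ matrix with unit diagonal whose $(-r,r)$ entry is 1 if $r$ speaks at $t$, and 0 otherwise. Define
$$w(s,t)=\mathbf 1^\top P_{t-1}\cdots P_s,\qquad n(s,t)=w(s,t)\mathbf 1,$$
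so that $n(t,t)=2$. Entrywise, each $P_t$ lies between the identity and the all-ones matrix, and any product over $R$ consecutive dates is at least the all-ones matrix. Three facts follow.

- Extending $[s,t]$ by one date at either end multiplies $n$ by a factor in $[1,2]$.
- Extending it by $R$ dates at least doubles $n$.
- Each entry of $w(s,t)$ is at least $2^{-R}n(s,t)$.

**Lemma 2.** *(a) In every contagion process, $k_u\,n(u,t)\le Ck_s\,n(s,t)$ for $s\le u\le t$.*

*(b) Fix $\theta\in(0,1)$ and let $b=\theta\,2^{-2R-3}$. In a mobile process with $t-s\le\log^2N$, with probability at least $1-N^{-1/4}$,*
$$\min_r f_{r,t}<\theta\quad\text{or}\quad k_t\ge b\,k_s\,n(s,t).$$

*Proof.* (a) The vector $z_u=(X_u+1,Y_u)^\top$ satisfies $z_{u+1}\le P_uz_u+(0,1)^\top$. So $w(u,t)z_u$ rises by at most $n(u+1,t)$ at date $u$. These increments sum to at most $Cn(s,t)$, and $w(u,t)z_u\ge2^{-R}k_un(u,t)$.

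(b) Suppose first that $k_s\ge3$. At any date, condition on $i$'s partner, and let $\sigma=1$ if he is alert and $\sigma=0$ otherwise. The number of other matches joining two calm players is hypergeometric, with mean $f_1(mf_2-1+\sigma)$. It differs by a constant from the number joining two alert players, so its variance is at most $k^2/m$.

If role $r$ speaks, the calm players left in role $-r$, other than $i$, all belong to these matches, except possibly $i$'s partner when $\sigma=0$. Since $1-f_1\le k/m$, Chebyshev's inequality gives, with probability at least $1-2N^{-1/3}$,
$$f'_{-r}\le f_1f_2+2kN^{-1/3}/m\qquad\text{for each speaking role }r,\tag{1}$$
where the prime denotes the next date. So (1) holds at all dates in $[s,t)$ with probability at least $1-N^{-1/4}/2$.

Suppose that it does, and that $\min_rf_{r,t}\ge\theta$. Let $y_r=-\log f_r$. At every date in $[s,t]$,
$$\frac{k}{3m}\le\frac{k-2}{m}\le y_1+y_2\le\frac{k}{\theta m}.$$
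Then (1) implies $y_{u+1}\ge(1-6\theta^{-2}N^{-1/3})P_uy_u$. Iterating,
$$\frac{k_t}{\theta m}\ge\frac12\,w(s,t)\,y_s\ge2^{-R-1}n(s,t)\frac{k_s}{3m}.$$
Hence $k_t\ge2^Rb\,k_sn(s,t)$.

Now let $k_s=2$. If $t-s<R$, the claim is trivial. Otherwise mobility gives $k_{s+R}\ge3$ with probability at least $1-1/N$. Applying the previous case from $s+R$ loses at most a factor $2^R$. ∎

Call the contagion *complete* when everyone other than $i$ is alert.

**Lemma 3.** *Consider a free process.*

*(a) It is complete within $C\log N$ dates with probability at least $1-2N^{-1/4}$. Its expected time to completion is at most $C\log N$.*

*(b) Suppose that $i$ is alert and follows the rule. Run a second copy with the same matchings and one more alert player at date $s$. The expected number of dates at which the status of $i$'s partner differs between the copies is at most a constant $I_R$. For every $\varepsilon'>0$ there is $K$ such that it is at most $\varepsilon'$ when $k_s\ge K$.*

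*Proof.* Fix $\theta\le1/4$. Let $t^*$ be the first date with $b\,k_sn(s,t^*)>2N$. Then $0<t^*-s\le C\log N$. Since $k\le2N$, Lemma 2 gives $\min_rf_{r,t^*}<\theta$ with probability at least $1-N^{-1/4}$.

After a signal date of role $r$ we have $f_{-r}\le f_r+1/m$. So on this event both $f_r$ are at most $\theta+1/m$ by date $t^*+R$. From then on, each calm player other than $i$ is warned with probability at least $1/2$ in every $R$ dates. A union bound after $2R\lceil\log_2N\rceil$ further dates proves the first claim in (a). Restarting the argument after each failure proves the second.

For (b), at most $n(s,t)$ players have different statuses in the two copies at date $t$. Dates up to $t^*+R$ therefore contribute at most
$$\sum_{t\le t^*+R}\frac{n(s,t)}N\le\frac{C}{b\,k_s}.$$
Later dates contribute at most $4R\theta$ on the event above, and at most $CN^{-1/4}\log N$ from its complement. Taking $\theta=1/4$ gives $I_R$. Taking $\theta$ small and then $K$ large gives the last claim. ∎

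## Appendix B. Proofs

### B.1 Proof of Proposition 2

Let $t$ be the current date and $\mu$ be $i$'s belief.

**Step 1: The conditional belief.** Fix $s\in[2,t]$, and let $\pi$ be the part of a minimal explanation that precedes date $s$. Call a date $u\in[s,t)$

- *positive* if $i$'s partner gave a warning;
- *negative* if role 2 spoke and her partner played $c_2^u$;
- *blank* otherwise.

Let $Q$ be the contagion process from $\pi$ in which $i$ acts as she actually did. Her partner is drawn uniformly from the alert players on positive dates, from the calm players on negative dates, and from all players on blank dates. If no calm player remains on a negative date, draw any partner. Put
$$W^+=\prod_{u\text{ positive}}\frac{Y_u}N,\qquad W^-=\prod_{u\text{ negative}}\Big(1-\frac{Y_u}N\Big).$$

Suppose that $E_Q[W^+W^-]>0$. Then $\pi$ has a continuation whose only departures by others are the violations that $i$ saw. These are unavoidable, so the minimal continuations are exactly those with no further departure. They correspond to the sequences of matchings that give $i$ an alert partner on positive dates and a calm partner on negative dates. By Lemma 1, $\mu(\cdot\mid\pi)$ is therefore $Q$ reweighted by $W^+W^-$.

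The process $Q$ is mobile. If $i$ is not a source, Lemma 1 gives $k_s\ge3$. If she is a source, she warned on each of her signal dates, because she is not a rogue, and those dates are blank.

**Step 2: A correlation inequality.** Under $Q$, the pair $(X_{u+1},Y_{u+1})$ can be written as a nondecreasing function of $(X_u,Y_u)$ and an independent uniform variable. To check this, let $\iota=1$ if $i$ warns at $u$, and $\iota=0$ otherwise.

On a nonblank date with partner status $\sigma$, let $Z$ be the number of other matches containing an alert player. It is the size of the union of independent uniform subsets of an $m$-set, of sizes $X$ and $Y-\sigma$. Then:

- $X'=Z$ if role 2 speaks, and $X'=X$ otherwise;
- $Y'=Z+\max(\sigma,\iota)$ if role 1 speaks, and $Y'=Y+(1-\sigma)\iota$ otherwise.

A negative date with $Y=N$ leads to the largest state, $(m,N)$. On a blank date, $X'=X$, and $Y'$ is the size of the union of a $Y$-subset of an $N$-set with a uniform subset of size $X\cdot\mathbf 1\{\text{role 1 speaks}\}+\iota$. Union sizes are stochastically increasing in the sizes of the sets, so their quantile functions give the representation.

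Harris's (1960) inequality says that a nondecreasing and a nonincreasing function of independent variables have nonpositive covariance. Here $W^+$ is nondecreasing and $W^-\le1$. So for every event $F$ that is decreasing in $(X_t,Y_t)$,
$$\mu(F\mid\pi)\le Q(F)\,\frac{E_Q[W^+]}{E_Q[W^+W^-]}.\tag{2}$$

**Step 3: Part (a).** Take $b$ from Lemma 2 for the threshold $1/2$. Let $s=t-J+2$, with $J$ so large that $2b\,n(s,t)\ge K$. The event $F=\{k_t<K\}$ requires $k_s<K$. For any such $\pi$, Lemma 2(a) bounds $k_u$ by a constant on $[s,t]$, so $W^-\ge1/2$. Lemma 2(b) gives $Q(F)\le N^{-1/4}$. Now apply (2) and average over $\pi$.

**Step 4: Part (b).** Let $F=\{f_{2,t}>\theta\}$. Take $b$ from Lemma 2 for the threshold $\theta/2$, and fix $M>2^{R+2}/b$. In each minimal explanation, let $s$ be the first date from 2 on at which
$$k_s\,n(s,t)\le MN.$$
This is a stopping time, and $s\le t-R$ because $k\le2N$. If $\Lambda_0$ is large, then $n(2,t)>MN$, so $s>2$. It follows that
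$$MN/2<k_s\,n(s,t)\le MN,\qquad t-s\le C\log N.\tag{3}$$
Condition on the part $\pi$ that precedes $s$.

*Case 1: $\min_rf_{r,s}<\theta/2$.* I claim that $F$ is impossible. This is clear if $f_{2,s}<\theta/2$, so suppose that $f_{1,s}<\theta/2$.

A minimal explanation has at most $R$ departures in its last $R$ dates. Indeed, we could replace those dates as follows, at cost at most $R$. Match $i$ with a source when she saw a warning, and with her original partner otherwise. Let her partners take the observed actions, and let everyone else follow the rule.

Role 1 has a signal date among the last $R$ dates. After it, at most $\theta m/2+R+1\le\theta m$ players in role 2 are calm, which proves the claim.

*Case 2: $\min_rf_{r,s}\ge\theta/2$.* By (3), $b\,k_sn(s,t-R)>2N$. Lemma 2(b) gives $\min_rf_{r,t-R}<\theta/2$ with $Q$-probability at least $1-N^{-1/4}$. The next signal date of role 1 then ensures that $f_{2,t}\le\theta$. Hence $Q(F)\le N^{-1/4}$.

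It remains to bound the ratio in (2). Lemma 2(a) and (3) give $k_u/N\le CM/n(u,t)$ for $u\geq s$. Choose a constant $J'$ such that this bound is at most $1/2$ whenever $u\le t-J'$. Because $n(u,t)$ grows geometrically as $u$ falls, the factors of $W^-$ from these dates have a product bounded below by a positive constant.

At date $\max(s,t-J')$ both $f_r$ are at least $\theta/2$. If both are at least a constant $\gamma>0$ at some date, then both are at least $\gamma^2/2$ at the next, except with probability $e^{-\Omega(N)}$. This is Hoeffding's bound for the hypergeometric number of matches joining two calm players. Iterating at most $J'$ times gives a constant $\gamma'>0$ with $Q(W^-<\gamma')\le e^{-\Omega(N)}$.

Finally, $1\geq W^+\ge N^{-(t-s)}\ge e^{-C\log^2N}$. Therefore
$$E_Q[W^+W^-]\ge\gamma'\big(E_Q[W^+]-e^{-\Omega(N)}\big)\ge\tfrac12\gamma'E_Q[W^+]>0.$$
By (2), $\mu(F\mid\pi)\le2N^{-1/4}/\gamma'$. Averaging over $\pi$ completes the proof. ∎

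### B.2 Proof of Theorem 1

**Step 1: Parameters.** Let $g$ be the smallest positive difference between two stage payoffs of the same role. Let $\Delta=\frac12\min_r(v_r-u_r(p))$, and assume without loss that $\varepsilon<\Delta$. Choose the parameters in the following order.

1. Choose $\zeta\in(0,1/2)$ with $\zeta(I_2+1)<g/2$. Here $I_2$ is the constant of Lemma 3 for the calendar that alternates signal dates forever.
2. Choose $R\ge200/(\zeta\varepsilon)$ and the cycle so that the cycle averages of $u(c^t)$ and $u(p^t)$ are within $\varepsilon/4$ of $v$ and $u(p)$, respectively. Write $I=I_R$.
3. Choose $K$ from Lemma 3(b) for $\varepsilon'=g/2$. Put $\kappa=\min(g/2,1/R)$ and $\theta=\kappa/(2+I)$.
4. Choose $t_0$ with $t_0/2\ge J$, and so large that every free process has $k\ge K$ after $t_0/2$ dates with probability at least $1-N^{-1/4}$. Lemma 2 allows this.
5. Let $L=2\lceil\Lambda\log N\rceil$, where $\Lambda\ge\Lambda_0$ is so large that $(2+I)C\log N\le L$ for the constant $C$ of Lemma 3(a).
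6. Let $\eta=1/(3R\Lambda)$, so that $1-\delta\le1/(RL)$.

**Step 2: Values.** From here on, values are unnormalized discounted sums. A *state* $\omega$ consists of the date and the set of alert players. Let $V(\omega)$ be $i$'s value when everyone follows the rule. Write $G_t$ for this value when everyone is calm, and $B_t$ when everyone is alert. Under the rule, the next episode starts with everyone calm. Hence
$$G_t-B_t=\sum_{s\ge t}\beta_s\big(u_1(c^s)-u_1(p^s)\big),\qquad\beta_s=\prod_{t\le s'<s}\delta(1-\rho_{s'}).$$

The first full cycle starts within $L$ dates, with weight at least $\zeta(1-2/L)^L\ge\zeta/8$. Over one cycle the weight is multiplied by at least $1-4/L$. The payoff differences in a cycle sum to at least $3\Delta R/2$. So each cycle contributes at least $\Delta R$ times its initial weight, and
$$G_t-B_t\ge-L+\frac{\zeta\Delta RL}{32}\ge5L.\tag{4}$$

On the equilibrium path, $i$'s average payoff is the $\beta$-weighted average of $u_1(c^s)$, starting from $t=1$. The first $L$ dates have total weight at most $L$, and the cycles have total weight at least $\zeta RL/64$. Her payoff therefore differs from $v_1$ by at most $64/(\zeta R)+\varepsilon/4+o(1)<\varepsilon$.

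If $i$ and some player in role 2 are alert, Lemma 3(a) gives
$$V(\omega)\le B_t+C\log N.\tag{5}$$
Let $\Gamma$ be her loss when an episode starts with exactly herself and one player in role 2 alert, rather than with everyone calm. By (4) and (5), $\Gamma\ge4L$. Since $\delta\ge1/2$, we have $\delta\rho_t\Gamma\ge2$ on signal dates and $\delta\rho_t\Gamma\ge2/R$ on trade dates.

**Step 3: Rogues.** By Lemma 1, beliefs do not depend on how rogues play. Every player is certain that no one else is a rogue, and hence that the others will always follow the rule.

A rogue thus faces a discounted dynamic program on countably many private histories, with finitely many actions. Its terminal payoff is the value of following the rule once the episode ends. Assign her a pure policy that is optimal at every history of this program.

The resulting assessment is consistent. A consistent assessment is sequentially rational if no one-shot deviation is profitable (Hendon, Jacobsen and Sloth, 1996), and discounting extends this to an infinite horizon. It remains to check players who are not rogues.

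**Step 4: Gains in a known state.** Let $i$ be alert in state $\omega$ at date $t$, and let $\varphi$ be the calm fraction of role 2. Let $D(\omega,a)$ be her gain from playing $a$ once and then following the rule. It has three parts.

The first is the change in her stage payoff. The second is the loss $\delta\rho_t\Gamma$ if $a$ is a violation. She bears it in full because no one else commits a violation in the current period.

The third arises if $a$ changes whether a calm partner becomes alert. It is at most $\varphi I(\omega)$, where Lemma 3(b) lets us take $I(\omega)\le I$ always, and $I(\omega)\le g/2$ if $k_t\ge K$.

We can also take $I(\omega)\le g/2$ if $t\le t_0$. Indeed, dates up to $t_0$ contribute $O(1/N)$, and later dates are reached with probability at most $\zeta$. Given that they are reached, dates up to $L$ contribute at most $I_2$, because the calendar alternates until $L$. Dates after $L$ contribute $o(1)$ by Lemma 3(a).

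In every state, $D\le1+I$. Call $\omega$ *safe* if

- $t\le t_0$; or
- $t_0<t\le L$ and $k_t\ge K$; or
- $t>L$ and $\varphi\le\theta$.

The last condition implies $k_t\ge K$. In a safe state, the possible deviations satisfy the following bounds.

| | Deviation | Upper bound on $D$ |
|---|---|---|
| (i) | Violation on a signal date | $1-2\le-\kappa$ |
| (ii) | $q_1$ on her own signal date | $-g+g/2\le-\kappa$ |
| (iii) | Violation on a trade date | $\theta(1+I)-2/R\le-\kappa$ |
| (iv) | $c_1^t$ on a trade date, with $u_1(c_1^t,p_2)<u_1(p)$ | $-g+\theta(2+I)\le-\kappa$ |
| (v) | $c_1^t\ne p_1$ on a trade date, with $u_1(c_1^t,p_2)=u_1(p)$ | $\varphi(-g+I(\omega))\le0$ |

In (i) the third part vanishes, because a sender's violation is still a warning and a receiver's is not. Row (iii) uses that $p$ is a Nash equilibrium. Row (v) uses admissibility, and its bound $\varphi(-g+I(\omega))$ holds in unsafe states as well.

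Now suppose that $i$ plays $a$, follows any strategy until the episode ends, and then returns to the rule. By telescoping, her gain over $V(\omega)$ is the expected discounted sum of the terms $D$ along the way. So her value is at most
$$V(\omega)+D(\omega,a)+(1+I)\,E[\text{number of later unsafe dates in the episode}].\tag{6}$$
Complete states are safe. By Lemma 3(a), the expected number of unsafe dates from any state, counting the current date, is at most $C\log N$.

**Step 5: Calm players.** By Lemma 1, a calm player is certain that everyone is calm. A violation as a receiver gains at most $1-2<0$.

Every other deviation is a warning. If the episode then ends, her continuation value does not rise. If it continues, (4)–(6) bound her continuation value by
$$B_{t+1}+(2+I)C\log N\le G_{t+1}-4L.$$
Since $1-\rho_t\ge\zeta$, the deviation gains at most $1-4\delta\zeta L<0$.

**Step 6: Alert players.** Call a state *advanced* if

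- $t<t_0/2$; or
- $t_0/2\le t<L/2$ and $k_t\ge K$; or
- $t\ge L/2$ and $\varphi\le\theta$.

Advanced states are safe. By Proposition 2, an alert player who is not a rogue assigns probability $1-O(N^{-1/4})$ to the state being advanced.

From an advanced state, all later states of the episode are safe with probability at least $1-3N^{-1/4}$, whatever she does. This follows from the choices of $t_0$ and $L$, because the alert set never shrinks. If an unsafe state does occur, the expected number of unsafe dates from then on is at most $C\log N$.

Under her belief, the last term of (6) is therefore $O(N^{-1/4}\log N)$. Each deviation in rows (i)–(iv) gains at most $-\kappa+o(1)<0$. This holds for any continuation within the episode, so it covers a source who becomes a rogue by staying quiet.

A deviation in row (v) does not make her a rogue. Its gain is at most
$$E_\mu\big[\varphi\,\big(-g/2+I\cdot\mathbf 1\{k_t<K\}\big)\big].\tag{7}$$
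If $E_\mu[\varphi]=0$, this is zero. Otherwise, weighting $\mu$ by $\varphi$ is the same as conditioning on her current partner being calm.

In row (v), admissibility forces $c_2^t\ne p_2$. So by Bayes' rule, this conditional belief is the one she holds after playing $p_1$, seeing $c_2^t$, and seeing the episode continue. There $k_{t+1}\le2k_t$. Proposition 2(a), applied at that history with $2K$ in place of $K$, gives $\{k_t<K\}$ conditional probability $o(1)$. Hence (7) is negative.

No one-shot deviation is profitable, so the assessment is a sequential equilibrium. ∎

### B.3 Proof of Theorem 2

For a mixed profile $\alpha$, define its regret as
$$\operatorname{reg}(\alpha)=\sum_r\Big(\max_{a}u_r(a,\alpha_{-r})-u_r(\alpha)\Big).$$
By compactness, there is $C_\varepsilon$ such that for all $\alpha$,
$$\operatorname{dist}(u(\alpha),\mathcal N)\le\varepsilon/2+C_\varepsilon\operatorname{reg}(\alpha).\tag{8}$$

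Fix a Nash equilibrium. Let $H=\lfloor\frac14\log_2N\rfloor$, and take a period $\tau\le H$. Choose a player uniformly from one population and reveal her partner in period $\tau$. Then reveal both of their partners in period $\tau-1$, and so on back to period 1. This reveals at most $2^\tau$ players. Their private randomizations and the public signals determine the actions in the original match.

Compare this with an ideal process in which each revealed partner is drawn independently and uniformly from the appropriate population, and is treated as a fresh copy of that player. The two processes can be coupled to agree unless a draw repeats an earlier player. This has probability at most $4^\tau/N\le N^{-1/2}$.

In the ideal process, the two actions in period $\tau$ are independent given the public signals. Call their distributions $\alpha^\tau=(\alpha_1^\tau,\alpha_2^\tau)$. They do not depend on which population the first player came from, and her partner's action does not depend on her own play.

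Each player could deviate by playing a best response to $\alpha_{-r}^\tau$ in every period $\tau\le H$. The coupling applies to this deviation too. Averaging the equilibrium conditions over each population and adding gives
$$(1-\delta)\sum_{\tau\le H}\delta^{\tau-1}E[\operatorname{reg}(\alpha^\tau)]\le2\delta^H+4N^{-1/2}.$$
The right side tends to zero as $(1-\delta)\log N\to\infty$. Population-average payoffs are within $\delta^H+N^{-1/2}$ of the discounted average of $E[u(\alpha^\tau)]$ over $\tau\le H$. The theorem follows from (8) and the convexity of $\mathcal N$. ∎

### B.4 Proof of Proposition 1

Given a pair's bilateral history and the public signals, its members play a mixed profile that both know. A deviation affects only their future meetings, whose expected discounted number is $\delta/((1-\delta)N)$. So every profile played on the equilibrium path has regret at most $2/((1-\delta)N)$. Apply (8) and average over matches and periods. ∎
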